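# The Degree of Exact DBSCAN: Quadratic Lower Bounds for Algebraic Decision Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known subquadratic algorithms for exact DBSCAN lose their advantage as the dimension grows. The evidence that this is unavoidable has been conditional: in the algebraic decision tree model, the best lower bound for $N$ points is $\Omega(N\log N)$. We prove a quadratic lower bound. A tree that tests the signs of polynomials of degree $k$, with arbitrary real coefficients and any number of variables, needs $\Omega(N^2/k^2)$ tests in $\mathbb R^d$ whenever $d\ge 2k+2$. For $k=2$, which covers comparisons of coordinates, distances and inner products, a quadratic bound holds already in $\mathbb R^3$. Both bounds apply to randomized trees and to inputs of doubling dimension at most 2 without outliers. They also apply to the bichromatic closest pair and the Euclidean minimum spanning tree. Finally, we show that degree $2d+4$ allows subquadratically many tests. Thus the degree needed to beat brute force is $\Theta(d)$.

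## 1 INTRODUCTION

*Density-based clustering* groups points by the dense regions they occupy and treats the rest as noise. Its best-known form is **DBSCAN** [11]. Comparing all pairs of $N$ points takes $\Theta(N^2)$ distance evaluations, and much of the algorithmic work on DBSCAN asks when this can be avoided.

For constant $MinPts$, the planar problem takes $O(N\log N)$ time [5]. In $\mathbb R^d$, Gan and Tao [12] reduced it to the bichromatic closest pair (BCP) problem, which takes about $N^{2-2/(\lceil d/2\rceil+1)}$ time [1, 3]. The same bound holds for the Euclidean minimum spanning tree (EMST). Since this exponent tends to 2, Mo, Song and Ding [19] turned to data of low doubling dimension. They stated bounds in terms of that dimension, the number of outliers and the aspect ratio.

The hardness results are conditional or concern special algorithms. DBSCAN is at least as hard as unit-spherical emptiness checking (USEC) [12], which was conjectured to require $\Omega(N^{4/3})$ time for $d\ge3$ [7]. Erickson [8] proved such a bound for the related problem of Hopcroft, but only for partitioning algorithms. Saha, Xu and Ye [20] recently showed that, under the Strong Exponential Time Hypothesis, BCP needs $N^{2-o(1)}$ time in every efficiently constructible dimension $d=\omega(1)$.

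The standard model for unconditional bounds is the algebraic decision tree of fixed degree [2, 21]. As far as we know, nothing beyond $\Omega(N\log N)$ [2, 14] has been proved in it for any of these problems. The classical methods count cells or faces. The distance polynomials define only $N^{O(Nd)}$ of them, so these methods stop at $O(Nd\log N)$. There were also reasons to doubt that more is true. Problems with sparse linear constraints, such as 3SUM, have trees of degree one and near-linear depth [16]. If the degree is unrestricted, $O(Nd\log N)$ tests suffice for all our problems [13].

**Main results and key ideas.** We show that brute force is essentially optimal for trees of low degree.

**(1)** If $d\ge2k+2$, every tree of degree $k$ for exact DBSCAN needs $\Omega(N^2/k^2)$ tests (Theorem 1). The same holds for USEC, BCP and EMST. In particular, for any fixed degree, these problems need $\Omega(N^2)$ tests as soon as $d=\omega(1)$. This is an unconditional counterpart of [20].

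The proof has two ingredients. First, we put red and blue points near two orthogonal subspaces that $k$ points do not suffice to locate. Any one red–blue pair can then be brought within distance 1, unnoticed by every test on $k$ points that does not contain both. Second, we give each point its own scale. A polynomial of degree $k$ is then dominated by terms in only $k$ points, however many variables it has.

**(2)** For tests of degree 2, the model of Yao's convex hull bound [22], three dimensions are enough (Theorem 2). With $n$ points of each color, USEC in $\mathbb R^3$ needs exactly $n^2$ such tests.

**(3)** Tests of degree $2d+4$ allow a subquadratic tree (Theorem 3). So the degree restriction in (1) is tight up to a factor of about four.

These are results on real inputs and on the number of tests. They do not bound the time of a word RAM. They also leave open the case of a fixed dimension and an arbitrarily large constant degree.

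### 1.1 Preliminaries

**Notations.** We write $[n]=\{1,\dots,n\}$, and $|\cdot|$ is the Euclidean norm. In the lower bounds, an input has $N=2n$ points: red points $p_1,\dots,p_n$ and blue points $q_1,\dots,q_n$. We fix numbers $\omega_1,\dots,\omega_{2n}\in(1,3/2)$ such that $1,\omega_1,\dots,\omega_{2n}$ are linearly independent over $\mathbb Q$. For a small parameter $\tau>0$, we put $t_l=\tau^{\omega_l}$.

#### 1.1.1 Overview of DBSCAN

Given $\epsilon$ and $MinPts$, a point is a **core point** if at least $MinPts$ input points, itself included, lie within distance $\epsilon$ of it. Join two core points if their distance is at most $\epsilon$. A **cluster** is a connected component of this graph, together with the other points within distance $\epsilon$ of it. Points in no cluster are **outliers**. Our lower bounds use $\epsilon=1$ and any $MinPts\le n$.

USEC asks whether some red–blue pair has distance at most 1. BCP asks for a closest red–blue pair. EMST asks for a shortest spanning tree of all the points.

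#### 1.1.2 Doubling Dimension

A finite set has doubling dimension at most 2 if its part in any ball of radius $2r$ can be covered by four balls of radius $r$ centered in the set.

Call an input **graded** if there are points $o,o'$ with $|o-o'|=1$ and the following property. The distances from $o$ to the red points are at most $1/5$, and any two of them differ by a factor of at least 10. The same holds for $o'$ and the blue points.

**Proposition 1.** *In a graded input, each color class has diameter below $1/2$, all red–blue distances exceed $1/2$, and the doubling dimension is at most 2.*

*Proof.* The first two claims follow from the triangle inequality. Fix a ball of radius $2r$. The red points within $r/2$ of $o$ are covered by a ball of radius $r$ around any one of them. Any two other red points are more than $9r/2$ apart, so the fixed ball contains at most one of them. Hence two balls cover its red points, and likewise two cover its blue points. ∎

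#### 1.1.3 Algebraic Decision Trees

A **test** reveals the sign ($-$, $0$ or $+$) of a real polynomial in the input coordinates. A **decision tree** is a finite tree with tests at its internal nodes and answers at its leaves. Its **cost** is the maximum number of tests made on an input.

A **randomized tree** is a distribution over finitely many trees that answers each input correctly with probability at least $2/3$. Its cost is the maximum, over inputs, of the expected number of tests.

The **width** of a polynomial is the largest number of distinct points occurring in one of its monomials. Degree at most $k$ implies width at most $k$. We also count any semialgebraic predicate of $k$ points as a test of width $k$. For example, comparing $|p-q|$ with $|p-p'|+|q-q'|$ is a test of width 4.

**Definition 1 (hard family).** Let $\mathcal T$ be a finite set of tests. A **$\kappa$-hard family** for $\mathcal T$ consists of graded inputs $Z$ and $Z^{ab}$, for $a,b\in[n]$, such that:

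1. In $Z$, all red–blue distances exceed 1. In $Z^{ab}$, we have $|p_a-q_b|<1$, and all other red–blue distances exceed 1.
2. Each test in $\mathcal T$ has the same outcome on $Z$ and $Z^{ab}$ for all but at most $\kappa$ pairs $(a,b)$.

**Lemma 1.** *Consider a class of tests that contains all polynomials $|p_i-q_j|^2-1$. Suppose every finite subset of the class has a $\kappa$-hard family. Then a tree with these tests for USEC or DBSCAN has cost at least $n^2/\kappa$, and a randomized tree has cost at least $n^2/(3\kappa)$. For BCP and EMST the same bounds hold, decreased by 1.*

*Proof.* Take a hard family for all the tests occurring in the tree. By Proposition 1, all points of these inputs are core points. The input $Z$ has two clusters and each $Z^{ab}$ has one. Their USEC answers differ as well.

Let $H$ be the number of tests made on $Z$. All but at most $\kappa H$ of the inputs $Z^{ab}$ reach the same leaf as $Z$. For a deterministic tree, this forces $\kappa H\ge n^2$.

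For a randomized tree, choose $(a,b)$ uniformly. Both $Z$ and $Z^{ab}$ are answered correctly with probability at least $1/3$, and then they reach different leaves. Hence $\kappa\,\mathbb E[H]/n^2\ge1/3$.

An EMST of a graded input has exactly one red–blue edge, and this edge is a closest pair. So one further test turns a tree for BCP or EMST into a tree for USEC on graded inputs. Apply the argument above to that tree. ∎

**Roadmap.** Section 2 hides a single pair from tests on few vectors. Section 3 proves the two lower bounds. Section 4 gives the upper bound.

## 2 HIDING A SINGLE PAIR

We begin with inner products in place of distances. A **configuration** is a list of vectors $x_1,\dots,x_n,y_1,\dots,y_n\in\mathbb R^{2k+1}$.

**Lemma 2.** *Let $\mathcal Q$ be a finite set of nonzero polynomials of any degree, each depending on at most $k$ of the $2n$ vectors. There are configurations $C$ and $C^{ab}$, for $a,b\in[n]$, such that:*

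1. *In $C$, all products $\langle x_i,y_j\rangle$ are negative. In $C^{ab}$, the product $\langle x_a,y_b\rangle$ is positive and all the others are negative.*
2. *Every $Q\in\mathcal Q$ is nonzero at $C$. It has the same sign at $C^{ab}$ unless it depends on both $x_a$ and $y_b$.*

*Proof.* Write $\mathbb R^{2k+1}=\mathbb R^k\times\mathbb R^k\times\mathbb R$, and let $e$ be the last unit vector. Put $u_i=(1,i,\dots,i^{k-1})$. These vectors have positive entries, and any $k$ or fewer of them are linearly independent. For $w=(w_1,\dots,w_n)\in(\mathbb R^k)^n$, let $K(w)$ be the configuration

$$x_i=(u_i,0,0),\qquad y_j=(w_j,u_j,0).$$

Here $\langle x_i,y_j\rangle=\langle u_i,w_j\rangle$. An invertible matrix $A$ acts on configurations by $x_i\mapsto Ax_i$ and $y_j\mapsto A^{-\top}y_j$. This action preserves every product $\langle x_i,y_j\rangle$.

Fix $Q\in\mathcal Q$, and let it depend on $x_i$ for $i\in I$ and $y_j$ for $j\in J$. Define

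$$\Phi_Q(A,w)=Q\big(A\cdot K(w)\big).$$

This is a polynomial in $w$. Its coefficients are rational functions of $A$ that are defined whenever $A$ is invertible.

**Step (1): $\Phi_Q$ is not identically zero.** Let $x'_i$ ($i\in I$) and $y'_j$ ($j\in J$) be arbitrary vectors sufficiently close to the corresponding vectors $x_i,y_j$ of $K(0)$. We construct a small matrix $E$ as follows.

- Choose its first $k$ columns so that $Ex_i=x'_i-x_i$ for all $i\in I$. This is possible because the $u_i$ are independent.
- For $l>k$, choose column $E_l$ so that $\langle E_l,y'_j\rangle=(y_j-y'_j)_l$ for all $j\in J$. This is possible because the $y'_j$ are close to the independent vectors $(0,u_j,0)$.

The right-hand sides are small, so the solutions can be taken small. Thus $A=\mathrm{Id}+E$ is invertible. We have $Ax_i=x'_i$, and $A^\top y'_j=(w_j,u_j,0)$ for some $w_j$. So the prescribed vectors occur in $A\cdot K(w)$. They range over an open set, on which $Q$ cannot vanish identically.

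**Step (2): choose the configurations.** Let $\Psi_Q$ be the nonzero homogeneous part of $\Phi_Q$ of least degree in $w$, and call that degree $\mu_Q$. As $\eta\to0$,

$$\Phi_Q(A,\eta w)=\eta^{\mu_Q}\big(\Psi_Q(A,w)+O(\eta)\big), \tag{1}$$

uniformly for $A$ in a compact set of invertible matrices.

The zero sets of finitely many nonzero rational functions cannot cover an open set. So we can fix an invertible $A_0$, and a $w$ with negative entries, such that $\Psi_Q(A_0,w)\neq0$ for all $Q\in\mathcal Q$. For small $\eta>0$, put $C=A_0\cdot K(\eta w)$.

To obtain $C^{ab}$, start from $K(\eta w)$ and add $\delta e$ to both $x_a$ and $y_b$, where

$$\delta^2=-2\eta\langle u_a,w_b\rangle>0.$$

Then apply $A_0$. All vectors of $K(\eta w)$ are orthogonal to $e$. So this changes the sign of $\langle x_a,y_b\rangle$ and leaves all other products unchanged, which proves claim 1.

**Step (3): compare the signs.** By (1), $Q(C)$ has the sign of $\Psi_Q(A_0,w)$ for small $\eta$. If $a\notin I$ and $b\notin J$, then $Q(C^{ab})=Q(C)$. In the two remaining cases, the change seen by $Q$ is produced by a matrix close to the identity.

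- Suppose $a\in I$ and $b\notin J$. Choose $\varphi$ in the first factor $\mathbb R^k$ with $\langle\varphi,x_a\rangle=1$ and $\langle\varphi,x_i\rangle=0$ for the other $i\in I$. Let $A_1=\mathrm{Id}+\delta e\varphi^\top$. It adds $\delta e$ to $x_a$ and fixes the other $x_i$ with $i\in I$. Also, $A_1^{-\top}=\mathrm{Id}-\delta\varphi e^\top$ fixes every $y_j$.
- Suppose $a\notin I$ and $b\in J$. Choose $\psi$ in the second factor $\mathbb R^k$ with $\langle\psi,y_b\rangle=1$ and $\langle\psi,y_j\rangle=0$ for the other $j\in J$. Let $A_1=\mathrm{Id}-\delta\psi e^\top$. It fixes every $x_i$. Also, $A_1^{-\top}=\mathrm{Id}+\delta e\psi^\top$ adds $\delta e$ to $y_b$ and fixes the other $y_j$ with $j\in J$.

In both cases $Q(C^{ab})=\Phi_Q(A_0A_1,\eta w)$. The vectors $\varphi$ and $\psi$ do not depend on $\eta$, so $A_1\to\mathrm{Id}$ as $\eta\to0$. By (1),

$$Q(C^{ab})=\eta^{\mu_Q}\big(\Psi_Q(A_0,w)+o(1)\big).$$

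There are finitely many choices of $Q$, $a$ and $b$, so one sufficiently small $\eta$ proves claim 2. ∎

## 3 QUADRATIC LOWER BOUNDS FOR EXACT DBSCAN

### 3.1 Tests of Bounded Width

We work in $\mathbb R^{2k+2}$. In higher dimensions, set the extra coordinates to zero.

**Step (1): turn inner products into distances.** For $|x|<1$, let $h(x)=1-\sqrt{1-|x|^2}$. Then $h(x)=O(|x|^2)$ and $|x|^2-2h(x)+h(x)^2=0$. Expanding the square gives

$$\big|(x,h(x))-(y,1-h(y))\big|^2=1-2\langle x,y\rangle+2h(x)h(y).$$

For a configuration $C$ and small $\tau$, define the input $Z_\tau(C)$ by

$$p_i=\big(t_ix_i,\ h(t_ix_i)\big),\qquad q_j=\big(t_{n+j}y_j,\ 1-h(t_{n+j}y_j)\big).$$

As $\tau\to0$ with $C$ fixed,

$$|p_i-q_j|^2-1=-2t_it_{n+j}\big(\langle x_i,y_j\rangle+o(1)\big). \tag{2}$$

The exponents $\omega_l$ are distinct. So if all vectors of $C$ are nonzero, $Z_\tau(C)$ is graded for small $\tau$, with $o=0$ and $o'=(0,\dots,0,1)$.

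**Step (2): reduce each test to $k$ vectors.** A test may involve every input point, so Lemma 2 does not yet apply. The scales $t_l$ remove this difficulty.

**Lemma 3.** *Let $P$ be a polynomial of width at most $k$ that does not vanish on all inputs $Z_\tau(C)$. There are a number $\theta\ge0$ and a nonzero polynomial $Q_P$ such that, for every fixed $C$,*

$$P(Z_\tau(C))=\tau^\theta\big(Q_P(C)+o(1)\big)\qquad\text{as }\tau\to0.$$

*The polynomial $Q_P$ depends on at most $k$ vectors, and each of them belongs to a point on which $P$ depends.*

*Proof.* Substitute $p_i=(x_i,h(x_i))$ and $q_j=(y_j,1-h(y_j))$ into $P$. The result is a nonzero analytic function of the $2n$ vectors. Group its Taylor series at 0 as $\sum_\nu P_\nu$, where $\nu\in\mathbb Z_{\ge0}^{2n}$ and $P_\nu$ is homogeneous of degree $\nu_l$ in the $l$-th vector.

Each monomial of $P$ contributes a function of at most $k$ vectors. Hence $P_\nu=0$ whenever $\nu$ has more than $k$ nonzero entries. Moreover, $P_\nu$ depends only on the vectors with $\nu_l>0$.

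We have $P(Z_\tau(C))=\sum_\nu\tau^{\langle\omega,\nu\rangle}P_\nu(C)$. The exponents $\langle\omega,\nu\rangle$ are distinct, and only finitely many lie below any given bound. Let $\nu^*$ have the least exponent among those with $P_\nu\ne0$. Put $\theta=\langle\omega,\nu^*\rangle$ and $Q_P=P_{\nu^*}$. The series converges absolutely for some $\tau>0$, so the remaining terms sum to $o(\tau^\theta)$. ∎

**Step (3): build the hard family.**

**Theorem 1.** *Let $k\ge2$, $d\ge2k+2$ and $N=2n$. Every decision tree with tests of width at most $k$ that solves DBSCAN, USEC, BCP or EMST for $N$ points in $\mathbb R^d$ has cost at least $N^2/k^2-1$. Every such randomized tree has cost at least $N^2/(3k^2)-1$. In particular, this holds for trees of degree $k$.*

*The bounds remain valid if correctness is required only on inputs of doubling dimension at most 2 and, for DBSCAN, without outliers.*

*Proof.* Let $\mathcal T$ be a finite set of tests of width at most $k$. Each semialgebraic predicate in $\mathcal T$ is determined by the signs of finitely many polynomials in its own $k$ points. Collect all polynomials arising from $\mathcal T$. Discard those that vanish on every $Z_\tau(C)$, since their outcome never changes.

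Apply Lemma 2 to the polynomials $Q_P$ of the remaining ones. Put $Z=Z_\tau(C)$ and $Z^{ab}=Z_\tau(C^{ab})$. Only finitely many polynomials and configurations are involved, so one small $\tau$ serves for all of them. By (2), these inputs satisfy condition 1 of Definition 1. They are graded, because nonzero products force nonzero vectors.

By Lemmas 2 and 3, $P$ has the same sign on $Z$ and $Z^{ab}$ unless $Q_P$ depends on both $x_a$ and $y_b$. A set of at most $k$ vectors contains at most $k^2/4$ red–blue pairs. For a semialgebraic predicate, all exceptional pairs lie among its $k$ points, so the same count applies.

The family is therefore $(k^2/4)$-hard. Lemma 1 and Proposition 1 finish the proof. ∎

**Remark 1.** The construction also applies to two related problems. Replacing each $y_j$ by $-y_j$ reverses the inequalities in condition 1 and gives the same bound for the diameter. Halving $\delta^2$ in Lemma 2 makes $\langle x_a,y_b\rangle$ exactly zero. Using the scaled vectors themselves as the input then gives the same bound for Hopcroft's problem, that is, detecting an orthogonal red–blue pair in $\mathbb R^{2k+1}$.

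### 3.2 When the Tests Are Quadratic

For degree 2, Theorem 1 requires six dimensions. We now reduce this to three.

**Main idea.** The red points lie very close to an arc of one unit sphere, and the blue points lie very close to an arc of another. Tiny sideways displacements decide which pairs are within distance 1. In a generic frame, the curvature of the arcs hides these displacements from every quadratic term except a red–blue inner product.

**Theorem 2.** *Let $d\ge3$. Every decision tree of degree 2 for USEC or DBSCAN on $2n$ points in $\mathbb R^d$ has cost at least $n^2$. Every such randomized tree has cost at least $n^2/3$. For BCP and EMST the same bounds hold, decreased by 1. They remain valid on the restricted inputs of Theorem 1.*

*Proof.* By Lemma 1, it suffices to give a 1-hard family in $\mathbb R^3$ for any finite set $\mathcal T$ of polynomials of degree at most 2.

**Step (1): define the inputs.** For an orthonormal frame $(e_1,e_2,e_3)$, to be chosen below, let

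$$x(t,\alpha)=\sin t\,(\cos\alpha\,e_1+\sin\alpha\,e_2)+(1-\cos t)\,e_3,$$

$$y(s,\beta)=\sin s\,(\sin\beta\,e_1+\cos\beta\,e_2)-(1-\cos s)\,e_3.$$

Since $|x-e_3|=|y+e_3|=1$, we have $|x-(e_3+y)|^2=1-2\langle x,y\rangle$. Also,

$$\langle x,y\rangle=\sin t\,\sin s\,\sin(\alpha+\beta)-(1-\cos t)(1-\cos s).$$

Put $z_i=x(t_i,\alpha_i)$ and $z_{n+j}=y(t_{n+j},\beta_j)$. The input points are $p_i=z_i$ and $q_j=e_3+z_{n+j}$.

In $Z$, all $\alpha_i$ and $\beta_j$ equal $-2\tau^{3/2}$. In $Z^{ab}$, we change $\alpha_a$ and $\beta_b$ to $+\tau^{3/2}$. Since $t_it_{n+j}=o(\tau^2)$,

$$\langle z_i,z_{n+j}\rangle=t_it_{n+j}\big(\alpha_i+\beta_j+o(\tau^{3/2})\big). \tag{3}$$

The sum $\alpha_i+\beta_j$ equals $2\tau^{3/2}$ for the pair $(a,b)$ in $Z^{ab}$. In every other case it is $-\tau^{3/2}$ or $-4\tau^{3/2}$. So for small $\tau$, the inputs satisfy condition 1 of Definition 1. They are graded, with $o=0$ and $o'=e_3$. On all of them,

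$$z_l=t_l\big(e_1+\tfrac{t_l}2e_3+O(\tau^{3/2})\big)\ \ (l\le n),\qquad z_l=t_l\big(e_2-\tfrac{t_l}2e_3+O(\tau^{3/2})\big)\ \ (l>n). \tag{4}$$

**Step (2): choose the frame.** Split each $P\in\mathcal T$ into parts:

$$P=P_0+\sum_l P_l(z_l)+\sum_{l<m}z_l^\top M_{lm}z_m,\qquad P_l(0)=0.$$

The matrices $M_{lm}$ do not depend on the frame. The constant $P_0$ and the polynomials $P_l$ depend on it only through $e_3$. For each nonzero $M=M_{lm}$ we impose the following requirements.

- If $l$ and $m$ are both red, we require $e_3^\top Me_1\ne0$ when $M$ is antisymmetric, and $e_1^\top Me_1\ne0$ otherwise.
- If both are blue, we require the same with $e_2$ in place of $e_1$.
- If the colors differ and $M$ is not a multiple of the identity, we require $e_1^\top Me_2\ne0$.

Each requirement is met by some frame. For the last one, note that if $u^\top Mv=0$ for all orthogonal $u,v$, then every vector is an eigenvector of $M$. So each requirement fails only on a proper analytic subset of the connected manifold $SO(3)$. We pick a frame that meets them all.

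Now fix $e_3$. For a red index $l$, the function $P_l(x(t,\alpha))$ is either identically zero or has the form

$$t^c\phi(\alpha)+O(t^{c+1}),$$

where $c\ge1$ and $\phi$ is a nonzero trigonometric polynomial. The same holds for blue indices. Rotating $(e_1,e_2)$ about $e_3$ shifts the arguments of all these $\phi$. A suitable small rotation therefore makes every $\phi(0)$ nonzero, and it preserves the earlier requirements.

**Step (3): find the dominant part.** On our inputs, each part of $P$ either vanishes identically or equals $\tau^\theta(\gamma+o(1))$ with $\gamma\neq0$. By (3) and (4), the exponents are as follows.

| Part | Exponent $\theta$ |
|---|---|
| $P_0$ | $0$ |
| $P_l(z_l)$ | $c\,\omega_l$ |
| Same color, $M_{lm}$ not antisymmetric | $\omega_l+\omega_m$ |
| Same color, $M_{lm}$ antisymmetric | $\omega_l+\omega_m+\min(\omega_l,\omega_m)$ |
| Different colors, $M_{lm}$ not a multiple of the identity | $\omega_l+\omega_m$ |
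| Different colors, $M_{lm}$ a multiple of the identity | $\omega_l+\omega_m+3/2$ |

To check the fourth row for red points, note that (4) gives

$$z_l^\top Mz_m=t_lt_m\Big(\tfrac{t_l-t_m}{2}\,e_3^\top Me_1+O(\tau^{3/2})\Big).$$

Here $\tau^{3/2}=o(|t_l-t_m|)$, because $\omega_l\ne\omega_m$ and both are below $3/2$. The blue case is the same up to sign.

In the first five rows, $\gamma$ is the same on all our inputs. In the last row, (3) shows that $\gamma$ has the same sign on $Z$ and $Z^{ab}$ unless $(l,m)=(a,n+b)$.

The exponent of a part involves exactly the $\omega_l$ of its own points. By rational independence, different parts have different exponents. For small $\tau$, the sign of $P$ is thus the sign of a single part, namely the nonvanishing one with the least exponent. If there is no such part, $P$ is zero on all our inputs. In either case, the outcome differs from that on $Z$ for at most one pair $(a,b)$. ∎

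For USEC, the deterministic bound is attained by testing every pair.

**Remark 2.** The hard inputs have unbounded precision and aspect ratio. Some such feature is necessary, since $Ndw$ comparisons suffice to read an input with $w$-bit integer coordinates. In particular, our theorems say nothing about bounds that depend on the aspect ratio, such as those stated in [19]. They show that low doubling dimension alone does not help these trees.

### 3.3 Remark on the Comparison with Earlier Adversaries

The plan of keeping many tuples almost degenerate, and collapsing one that the algorithm has overlooked, is due to Erickson and Seidel [10] and Erickson [9]. Their models allow special tests on a few input elements, such as orientation tests or sparse linear forms. Here a test may have arbitrary coefficients and involve the whole input.

Placing the two colors in orthogonal subspaces goes back to the construction of Lenz (see [6]). Lemma 3 takes an initial form with respect to a weight, as in the theory of Gröbner bases. Infinitesimal scales were used for decision tree lower bounds in [15], and the degree of geometric predicates was studied as a resource in [18]. What is new is Lemma 2, its combination with a separate scale for every point, and the three-dimensional construction.

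## 4 A SUBQUADRATIC TREE OF DEGREE $O(d)$

We now show that Theorem 1 fails once the degree is a constant factor larger. Constants in this section depend on $d$.

**Main idea.** We split the input into small groups. For each point $q$, a few tests determine the relation of $q$ to a constant fraction of a group. This follows the inference method of Kane, Lovett and Moran [16, 17] and the sampling of Clarkson [4]. A basis of maximum weighted volume keeps the degree low.

Let $m=d+2$. Fix a group $G$ of at most $g$ points $p_i$, and put

$$a_i=(|p_i|^2-\epsilon^2,\,-2p_i,\,1)\in\mathbb R^m.$$

Add the $m$ standard unit vectors as *auxiliary* vectors $a_i$ with new indices. For a point $q$, let $f_i=\langle a_i,(1,q,|q|^2)\rangle$. Then $f_i=|p_i-q|^2-\epsilon^2$ for $i\in G$.

A **basis** is a set $B$ of $m$ indices whose vectors are independent. Write $a_i=\sum_{b\in B}\lambda_{ib}a_b$ and $T_{ib}=\lambda_{ib}f_b$, so that $f_i=\sum_{b\in B}T_{ib}$. Call $B$ **good for $i$** if $|T_{ib}|\le|f_i|$ for all $b\in B$.

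**Lemma 4.** *After $O(g^{m+1}\log g)$ tests on $G$ alone, the following holds for every $q$ and every basis $B$. With $O(\log g)$ more tests, one can correctly deduce the signs of a set of values $f_i$ that includes all those for which $B$ is good. All tests have degree at most $2d+4$.*

*Proof.* By Cramer's rule, $\lambda_{ib}$ is a ratio of two determinants. Each has degree at most $d+2$ in the input, and the denominator depends only on $B$. In advance, test the signs of all $m\times m$ determinants. For every basis and all distinct $b,b'\in B$, also sort the $O(g)$ numbers

$$\frac{l}{4m}\cdot\frac{\lambda_{ib'}}{\lambda_{ib}},\qquad i\in G,\quad \lambda_{ib}\ne0,\quad l\in\mathbb Z,\quad |l|\le4m.$$

Each comparison has degree at most $2d+4$.

Given $q$ and $B$, test the signs of the $f_b$. Whenever $f_{b'}\neq0$, locate $f_b/f_{b'}$ in the corresponding sorted list by binary search. These tests have degree at most $d+4$. We now know the sign of every $T_{ib}$, and how every defined ratio $T_{ib}/T_{ib'}$ compares with each $l/(4m)$.

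If all $T_{ib}$ vanish, then $f_i=0$. Otherwise, we can identify an index $b^*$ maximizing $|T_{ib}|$. We know each $T_{ib}/T_{ib^*}$ to within $1/(4m)$, and hence $f_i/T_{ib^*}$ to within $1/4$. If the estimate exceeds $1/4$ in absolute value, it determines the sign of $f_i$. When $B$ is good for $i$, the estimate has absolute value at least $3/4$. ∎

**Algorithm 1 (signs for one group $G$ and one point $q$).**

1. Let $R=G$ be the set of undecided indices.
2. Repeat the following for at most $\lceil\log_2 g\rceil$ rounds, while $|R|>2m$. Choose $S\subseteq R$ of size $2m$ uniformly at random, and test its members directly. Apply Lemma 4 to every basis formed from $S$ and the auxiliary indices. Remove all decided indices from $R$.
3. Test the remaining members of $R$ directly.

**Lemma 5.** *Algorithm 1 makes $O(\log^2g)$ tests in expectation.*

*Proof.* A round uses $O(1)$ bases, so it makes $O(\log g)$ tests. It suffices to show that a round halves $|R|$ in expectation.

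Rank the bases first by the number of $b\in B$ with $f_b=0$, and then by

$$|\det(a_b)_{b\in B}|\Big/\prod_{b\in B,\ f_b\ne0}|f_b|.$$

Larger values rank higher, and ties are broken by a fixed order. For $S'\subseteq G$, let $B(S')$ be the highest basis formed from $S'$ and the auxiliary indices.

We claim that $B(S')$ is good for every $i\in S'\setminus B(S')$. Suppose instead that $|T_{ib}|>|f_i|$ for some $b$. Then $\lambda_{ib}$ and $f_b$ are nonzero, so replacing $b$ by $i$ gives another basis. If $f_i=0$, this basis has more zeros. Otherwise the displayed quantity is multiplied by $|T_{ib}|/|f_i|>1$. Both cases contradict maximality.

Choose $i$ uniformly from $R\setminus S$. Given $S'=S\cup\{i\}$, the index $i$ is uniform in $S'$. So $i\in B(S')$ with probability at most $m/(2m+1)<1/2$. In all other cases, $B(S')$ is one of the bases tried in this round, and it decides $i$. ∎

**Theorem 3.** *For every fixed $d$, there is an always correct randomized tree of degree at most $2d+4$ and cost $O(N^{2-1/(d+3)}\log^2N)$ that determines all pairs at distance at most $\epsilon$. It therefore solves USEC, and exact DBSCAN for every $MinPts$.*

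*Proof.* Split the input into $\lceil N/g\rceil$ groups, with $g=\lceil N^{1/(m+1)}\rceil$. Preprocess each group as in Lemma 4, and run Algorithm 1 for each group and each point. The expected number of tests is

$$O\Big(\frac Ng\big(g^{m+1}\log g+N\log^2g\big)\Big)=O\big(N^{2-1/(d+3)}\log^2N\big).\qquad∎$$

The exponent is weaker than that of [3]. The purpose of Theorem 3 is the bound on the degree.

## 5 CONCLUSION AND FUTURE WORK

For fixed $d\ge6$, the least degree that allows exact DBSCAN in $\mathbb R^d$ with $o(N^2)$ tests lies between $\lfloor d/2\rfloor$ and $2d+4$. Degree 2 is insufficient in every dimension $d\ge3$. Below these thresholds, neither randomization nor low doubling dimension helps by more than a constant factor.

Two questions remain. The first is the exact threshold. The second is whether, in some fixed dimension, a polynomially superlinear lower bound holds for trees of every constant degree. Lemma 2 cannot give such a bound, because its subspaces are hidden only from tests on fewer points than the dimension.

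## REFERENCES

[1] P. K. Agarwal, H. Edelsbrunner, O. Schwarzkopf, and E. Welzl. Euclidean minimum spanning trees and bichromatic closest pairs. *Discrete Comput. Geom.* 6, 1991.

[2] M. Ben-Or. Lower bounds for algebraic computation trees. *STOC*, 1983.

[3] T. M. Chan and D. W. Zheng. Hopcroft's problem, log-star shaving, 2D fractional cascading, and decision trees. *SODA*, 2022.

[4] K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42, 1995.

[5] M. de Berg, A. Gunawan, and M. Roeloffzen. Faster DBSCAN and HDBSCAN in low-dimensional Euclidean spaces. arXiv:1702.08607, 2017.

[6] P. Erdős. On sets of distances of $n$ points in Euclidean space. *Publ. Math. Inst. Hungar. Acad. Sci.* 5, 1960.

[7] J. Erickson. On the relative complexities of some geometric problems. *CCCG*, 1995.

[8] J. Erickson. New lower bounds for Hopcroft's problem. *Discrete Comput. Geom.* 16, 1996.

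[9] J. Erickson. Lower bounds for linear satisfiability problems. *Chicago J. Theoret. Comput. Sci.*, 1999.

[10] J. Erickson and R. Seidel. Better lower bounds on detecting affine and spherical degeneracies. *Discrete Comput. Geom.* 13, 1995.

[11] M. Ester, H.-P. Kriegel, J. Sander, and X. Xu. A density-based algorithm for discovering clusters in large spatial databases with noise. *KDD*, 1996.

[12] J. Gan and Y. Tao. DBSCAN revisited: mis-claim, un-fixability, and approximation. *SIGMOD*, 2015.

[13] D. Grigoriev. Topological complexity of the range searching. *J. Complexity* 16, 2000.

[14] D. Grigoriev, M. Karpinski, F. Meyer auf der Heide, and R. Smolensky. A lower bound for randomized algebraic decision trees. *STOC*, 1996.

[15] D. Grigoriev, M. Karpinski, and N. Vorobjov. Lower bound on testing membership to a polyhedron by algebraic decision and computation trees. *Discrete Comput. Geom.* 17, 1997.

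[16] D. M. Kane, S. Lovett, and S. Moran. Near-optimal linear decision trees for $k$-SUM and related problems. *J. ACM* 66, 2019.

[17] D. M. Kane, S. Lovett, and S. Moran. Generalized comparison trees for point-location problems. *ICALP*, 2018.

[18] G. Liotta, F. P. Preparata, and R. Tamassia. Robust proximity queries: an illustration of degree-driven algorithm design. *SIAM J. Comput.* 28, 1998.

[19] G. Mo, S. Song, and H. Ding. Towards metric DBSCAN: exact, approximate, and streaming algorithms. *Proc. ACM Manag. Data* 2(3), 2024.

[20] B. Saha, Y. Xu, and C. Ye. Furthest pair requires quadratic time in superconstant dimension under SETH. arXiv:2606.25887, 2026.

[21] J. M. Steele and A. C. Yao. Lower bounds for algebraic decision trees. *J. Algorithms* 3, 1982.

[22] A. C. Yao. A lower bound to finding convex hulls. *J. ACM* 28, 1981.
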